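\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\newcommand{\diml}{\dim_{\mathrm{l}}}
\newcommand{\dimr}{\dim_{\mathrm{r}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Orbifold equivalences from polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carqueville, Ros Camacho and Runkel showed that two ADE potentials are orbifold equivalent precisely if their Coxeter numbers agree. We give a short proof of this theorem which can be checked entirely by hand.

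A single construction turns a polynomial curve on the surface $v^2=W(x,y)-1$ into a graded matrix factorisation, and a single trace formula yields both quantum dimensions. What remains for each type is an identity between polynomials in one variable. For $\mathrm{E}_8$ it has degree six and is solved by the intermediate value theorem.
\end{abstract}

\tableofcontents

\section{Introduction and summary}\label{sec:intro}

We work over $\C$. A \textsl{potential} in this note is a polynomial $W(x,y)$ with an isolated critical point at the origin which is homogeneous of degree~2 for some degrees $|x|,|y|\in\Q_+$. Its \textsl{central charge} is $c(W)=3(2-|x|-|y|)$. Subscripts $u,v,x,y$ denote partial derivatives.

Our aim is to reprove the classification of simple singularities up to orbifold equivalence, which is due to \cite{CRCR}. This section states the result and the construction behind the new proof. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:comparison} compares the outcome with the matrices of \cite{CRCR}.

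\subsection{Orbifold equivalence of potentials}

Let $V(u,v)$ and $W(x,y)$ be potentials. A \textsl{graded matrix factorisation} of $W-V$ is a $(\Z_2\times\Q)$-graded free $\C[u,v,x,y]$-module~$X$, here always of finite rank, with an odd endomorphism $d_X$ of $\Q$-degree~1 whose square is $W-V$. Put
\[
 s_X=\str\big(\partial_u d_X\,\partial_v d_X\,\partial_x d_X\,\partial_y d_X\big)\in\C[u,v,x,y]\,.
\]
The \textsl{left and right quantum dimensions} of $X$ are
\begin{equation}\label{eq:qdim}
 \diml(X)=-\Res\left[\frac{s_X\,\mathrm{d}x\,\mathrm{d}y}{W_x,\,W_y}\right],\qquad
 \dimr(X)=-\Res\left[\frac{s_X\,\mathrm{d}u\,\mathrm{d}v}{V_u,\,V_v}\right].
\end{equation}

\begin{definition}[\cite{CR,CRCR}]
$V$ and $W$ are \textsl{orbifold equivalent}, written $V\sim W$, if $\diml(X)\neq0$ and $\dimr(X)\neq0$ for some graded matrix factorisation $X$ of $W-V$.
\end{definition}

This is an equivalence relation by the general theory of \cite[Prop.\,8.5]{CM}: up to signs, the unit factorisation has quantum dimensions~1, taking duals swaps the two dimensions, and composing factorisations multiplies them. We use no other result on matrix factorisations.

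\subsection{Simple singularities and polynomial curves}

The simple singularities and their Coxeter numbers $h$ are
\begin{equation}\label{eq:ADE}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 \text{type} & \mathrm{A}_{d-1}\ (d\geqslant2) & \mathrm{D}_{d+1}\ (d\geqslant 3) & \mathrm{E}_6 & \mathrm{E}_7 & \mathrm{E}_8\\ \hline
 \text{potential} & x^d+y^2 & x^d+xy^2 & x^3+y^4 & x^3+xy^3 & x^3+y^5\\
 h & d & 2d & 12 & 18 & 30
\end{array}
\end{equation}
In every case the central charge is $3-6/h$. We refer to these potentials by their types.

\begin{theorem}[{\cite[Thm.\,1.5]{CRCR}}]\label{thm:main}
Two potentials in \eqref{eq:ADE} are orbifold equivalent if and only if they have the same Coxeter number. Thus the equivalence classes are
\[
 \{\mathrm{A}_{11},\mathrm{D}_7,\mathrm{E}_6\}\,,\quad
 \{\mathrm{A}_{17},\mathrm{D}_{10},\mathrm{E}_7\}\,,\quad
 \{\mathrm{A}_{29},\mathrm{D}_{16},\mathrm{E}_8\}\,,
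\]
the pairs $\{\mathrm{A}_{h-1},\mathrm{D}_{h/2+1}\}$ for all other even $h\geqslant6$, and $\{\mathrm{A}_{h-1}\}$ for the remaining~$h$.
\end{theorem}

The difficulty is to find a suitable factorisation of $W-u^h-v^2$ for $W$ of type E. We obtain it from a matrix square root of $W-u^h$, and the square root from a polynomial identity. Call a square matrix over $\C[u,x,y]$ \textsl{homogeneous} if it is an endomorphism of degree~1 for some choice of rational degrees of the basis vectors.

\begin{proposition}\label{prop:curve}
Let $W(x,y)$ be a potential, $h\geqslant2$ and $\kappa\in\C^\times$. Let $u,w$ be variables with $|u|=2/h$ and $|w|\in\Q_+$. Suppose that $p,q,r\in\C[u,w]$ are homogeneous of degrees $|x|,1,|y|$, that $r$ is monic of degree $N\geqslant1$ in~$w$, and that
\begin{equation}\label{eq:curve}
 q^2=W(p,r)-\kappa u^h\,.
\end{equation}
Then there is a homogeneous $2N$-by-$2N$ matrix $\Phi$ over $\C[u,x,y]$ with $\Phi^2=W-\kappa u^h$ and
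\begin{equation}\label{eq:trace}
 \tr(\Phi_u\Phi_x\Phi_y)
 =\sum_{w:\;r(u,w)=y}\frac{(q_up_y-q_yp_u)\,W_x+q_uW_y+\kappa h u^{h-1}q_y}{x-p}
\end{equation}
wherever the roots $w$ are simple and the denominators are non-zero. In each summand, $p$ and $q$ are differentiated as functions of $(u,y)$ via the local root $w=w(u,y)$, while $W_x,W_y$ are evaluated at $(x,y)$.
\end{proposition}

We will take $N=1$ for $\mathrm{D}_{d+1},\mathrm{E}_6,\mathrm{E}_7$, and $N=2$ for $\mathrm{E}_8$. Both quantum dimensions are read off from \eqref{eq:trace}, so the entries of $\Phi$ never have to be expanded. Moreover, $\kappa$ and the coefficients of $W$ may be any non-zero numbers, and this freedom keeps the solutions of \eqref{eq:curve} small.

\begin{remark}
\begin{enumerate}
\item
The proof in \cite{CRCR} deforms a factorisation of $W-v^2$ by a general homogeneous ansatz and solves for the coefficients. This method was developed into search algorithms in \cite{RW,KRC}. A geometric construction based on the McKay correspondence appears in \cite{Ionov}. It covers type~D but, as noted there, does not produce the E-type factorisations.
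\item
Several of our ingredients are known. The necessity of equal central charges and the D-type solution come from \cite[Sect.\,6.2 and~7.3]{CR}. Computing a quantum dimension with one set of variables put to zero is done in \cite[Prop.\,3.2]{RW}. Factorisations of the form $(\Phi-v)(\Phi+v)$ go back to \cite{Knoerrer} and were used for deformed ADE surfaces in \cite{CuMo}. For $N=1$ our factorisation is of Koszul type, and its supertrace is the familiar Jacobian determinant which also governs the periods of complete intersection cycles \cite{Villaflor}.
\item
The curves which solve \eqref{eq:curve} at $u=1$ are classical. For $\mathrm{E}_6$ and $\mathrm{E}_7$ they lie over bitangents of plane quartics, and for $\mathrm{E}_8$ they are sections of a rational elliptic surface of the kind studied in \cite{Shioda}. What we add is formula \eqref{eq:trace} and its use on these curves.
\end{enumerate}
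\end{remark}

\section{Proofs}\label{sec:proofs}

Section~\ref{subsec:qdim} reduces the theorem to two non-vanishing conditions on a trace. Proposition~\ref{prop:curve} is proved in Section~\ref{subsec:MF} and applied in Section~\ref{subsec:simple}.

\subsection{Quantum dimensions}\label{subsec:qdim}

The residue $\Res[\,g\,\mathrm{d}x\,\mathrm{d}y/W_x,W_y]$ lowers degrees by $|W_x|+|W_y|-|x|-|y|=\frac23c(W)$. By local duality \cite[Ch.\,5]{GH} it induces a non-degenerate pairing on $\C[x,y]/(W_x,W_y)$. So a homogeneous $g\in\C[x,y]$ has non-zero residue if and only if
\begin{equation}\label{eq:res}
 |g|=\tfrac23c(W)\quad\text{and}\quad g\notin(W_x,W_y)\,.
\end{equation}

\begin{lemma}\label{lem:degree}
A graded matrix factorisation $X$ of $W(x,y)-V(u,v)$ has non-zero left and right quantum dimensions if and only if
\[
 c(V)=c(W)\,,\qquad s_X|_{u=v=0}\notin(W_x,W_y)\,,\qquad s_X|_{x=y=0}\notin(V_u,V_v)\,.
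\]
\end{lemma}

\begin{proof}
The map $\partial_ud_X$ has degree $1-|u|$, and similarly for the other variables. Hence $s_X$ is homogeneous of degree $\frac13(c(V)+c(W))$. It follows that $\diml(X)\in\C[u,v]$ is homogeneous of degree $\frac13(c(V)-c(W))$, and that $\dimr(X)\in\C[x,y]$ is homogeneous of the opposite degree. They can only both be non-zero if $c(V)=c(W)$. In that case they are constants, so we may compute them at $u=v=0$ and $x=y=0$, respectively, and apply \eqref{eq:res}.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $U$ be a potential in \eqref{eq:ADE} with Coxeter number $h$, and let $W$ arise from $U$ by rescaling and possibly interchanging the variables. Let $\Phi$ be a homogeneous matrix with $\Phi^2=W-\kappa u^h$, where $\kappa\neq0$, and put $\tau(u,x,y)=\tr(\Phi_u\Phi_x\Phi_y)$. If
\begin{equation}\label{eq:criterion}
 \tau(1,0,0)\neq0\quad\text{and}\quad\tau(0,x,y)\notin(W_x,W_y)\,,
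\end{equation}
then $\mathrm{A}_{h-1}\sim U$.
\end{lemma}

\begin{proof}
Rescaling $u,x,y$ does not affect \eqref{eq:criterion}. Neither does interchanging $x$ and $y$ while transposing $\Phi$, since $\tr(\Phi^{\mathrm T}_u\Phi^{\mathrm T}_y\Phi^{\mathrm T}_x)=\tau$ and $\Phi^{\mathrm T}$ is homogeneous for the opposite degrees of the basis vectors. So we may assume $W=U$ and $\kappa=1$. Then
\[
 d_X=\begin{pmatrix}0&\Phi-v\\ \Phi+v&0\end{pmatrix}
\]
is a graded matrix factorisation of $W-V$ for $V=u^h+v^2$, and $c(V)=c(W)$. We have $\partial_ud_X\,\partial_vd_X=\operatorname{diag}(\Phi_u,-\Phi_u)$ and $\partial_xd_X\,\partial_yd_X=\operatorname{diag}(\Phi_x\Phi_y,\Phi_x\Phi_y)$, so $s_X=2\tau$. This has degree $2-4/h$, whence
\[
 s_X|_{x=y=0}=2\tau(1,0,0)\,u^{h-2}\notin(u^{h-1},v)\,.
\]
Now Lemma~\ref{lem:degree} applies.
\end{proof}

\subsection{Matrix factorisations}\label{subsec:MF}

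\begin{proof}[Proof of Proposition~\ref{prop:curve}]
In the ring $M=\C[u,x,w]$ set
\[
 l=x-p\,,\qquad g=\frac{W(x,r)-W(p,r)}{x-p}\,,
\]
so that \eqref{eq:curve} becomes $q^2+lg=W(x,r)-\kappa u^h$. Letting $y$ act as $r$ makes $M$ a graded free $\C[u,x,y]$-module with basis $1,w,\dots,w^{N-1}$. Multiplication by $q,l,g$ is given by commuting $N$-by-$N$ matrices $Q,L,G$, and therefore
\begin{equation}\label{eq:Phi}
 \Phi=\begin{pmatrix}Q&L\\ G&-Q\end{pmatrix}
 \quad\text{satisfies}\quad \Phi^2=f:=W(x,y)-\kappa u^h\,.
\end{equation}
The degrees of $q,l,g$ are $1,|x|,2-|x|$. Thus $\Phi$ has degree~1 on $M\oplus M$ once the degrees in the second summand are raised by $|x|-1$.

To compute the trace, write $\Phi=\sigma_Q\otimes Q+\sigma_L\otimes L+\sigma_G\otimes G$ with
\[
 \sigma_Q=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 \sigma_L=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
 \sigma_G=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
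\]
The trace of a product of three traceless 2-by-2 matrices is alternating, and $\tr(\sigma_Q\sigma_L\sigma_G)=1$. Hence
\begin{equation}\label{eq:alt}
 \tr(\Phi_u\Phi_x\Phi_y)=\sum\sgn(A,B,C)\,\tr(A_uB_xC_y)\,,
\end{equation}
summed over the six permutations $(A,B,C)$ of the symbols $(Q,L,G)$.

Near a point where the roots $w_1,\dots,w_N$ of $r(u,w)=y$ are simple, they are holomorphic functions of $(u,y)$. Conjugation by the Vandermonde matrix $S=(w_i^{\,j-1})$ diagonalises $Q,L,G$, with eigenvalues the values $q_i,l_i,g_i$ of $q,l,g$ at $w_i$. Write $\alpha_i,\beta_i,\gamma_i$ for the eigenvalues of $A,B,C$, and put $\eta=S_uS^{-1}$ and $\theta=S_yS^{-1}$. Then $SA_uS^{-1}$ has diagonal entries $\partial_u\alpha_i$ and off-diagonal entries $(\alpha_i-\alpha_j)\eta_{ij}$, and analogously for $SC_yS^{-1}$. The matrix $SB_xS^{-1}$ is diagonal because $S$ does not depend on~$x$. So
\[
 \tr(A_uB_xC_y)=\sum_i\partial_u\alpha_i\,\partial_x\beta_i\,\partial_y\gamma_i
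 -\sum_{i\neq j}(\alpha_i-\alpha_j)(\gamma_i-\gamma_j)\,\eta_{ij}\theta_{ji}\,\partial_x\beta_j\,.
\]
The second sum is symmetric in $A$ and $C$ and therefore cancels in \eqref{eq:alt}. What is left is a sum of Jacobian determinants,
\[
 \tr(\Phi_u\Phi_x\Phi_y)=\sum_i\frac{\partial(q_i,l_i,g_i)}{\partial(u,x,y)}
 =\sum_i\frac1{l_i}\,\frac{\partial(q_i,l_i,f)}{\partial(u,x,y)}\,,
\]
where the last step uses $q_i^2+l_ig_i=f$. Finally, dropping the index $i$,
\[
 \frac{\partial(q,l,f)}{\partial(u,x,y)}
 =\det\begin{pmatrix}q_u&0&q_y\\ -p_u&1&-p_y\\ -\kappa hu^{h-1}&W_x&W_y\end{pmatrix}
\]
is the numerator in \eqref{eq:trace}.
\end{proof}

The two values of $\tau=\tr(\Phi_u\Phi_x\Phi_y)$ needed in \eqref{eq:criterion} follow at once. Since $W_x$ and $W_y$ vanish at the origin,
\begin{equation}\label{eq:right}
 \tau(1,0,0)=-\kappa h\rho\qquad\text{with}\qquad
 \rho=\sum_{w:\;r(1,w)=0}\frac{\partial_wq}{p\,\partial_wr}\bigg|_{u=1}\,,
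\end{equation}
provided the roots of $r(1,w)$ are simple and are not roots of $p(1,w)$. In all our examples $u$ divides~$p$, so that $p=p_y=0$ at $u=0$. As $r(0,w)=w^N$, we then have for $xy\neq0$
\begin{equation}\label{eq:left}
 \tau(0,x,y)=\frac1x\sum_{w:\;w^N=y}\big(q_uW_y-q_yp_uW_x\big)\Big|_{u=0}\,.
\end{equation}

\subsection{Simple singularities}\label{subsec:simple}

For each potential of type D or E we now solve \eqref{eq:curve} and check that
\[
 \kappa\neq0\,,\qquad\rho\neq0\,,\qquad\tau(0,x,y)\notin(W_x,W_y)\,.
\]
Degrees are given as multiples of $|u|$ and called \textsl{weights}. By homogeneity it suffices to verify \eqref{eq:curve} at $u=1$. In the first three cases $r=w$, so $w$ is simply $y$ and each sum has one term.

\subsubsection*{$\boldsymbol{\mathrm{A}_{2d-1}\sim\mathrm{D}_{d+1}}$}

The weights of $x,y$ are $2,d-1$. Take
\[
 W=x^d+xy^2\,,\qquad p=u^2\,,\qquad q=uw\,,\qquad r=w\,.
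\]
Then \eqref{eq:curve} holds with $\kappa=1$, and we find $\rho=1$ and $\tau(0,x,y)=2y^2$. An element of $(W_x,W_y)$ of the same weight as $y^2$ is a constant multiple of $dx^{d-1}+y^2$ modulo $xy$. Hence $y^2\notin(W_x,W_y)$.

\subsubsection*{$\boldsymbol{\mathrm{A}_{11}\sim\mathrm{E}_6}$}

The weights of $x,y$ are $4,3$. Let $a=3+\sqrt3$, so that $a^2+6=6a$, and take
\[
 W=2ax^3+y^4\,,\qquad p=u(w+u^3)\,,\qquad q=w^2+au^3w+3u^6\,,\qquad r=w\,.
\]
The identity
\[
 (w^2+aw+3)^2=2a(w+1)^3+w^4-(2a-9)
\]
is \eqref{eq:curve} with $\kappa=2a-9\neq0$. We find $\rho=a\neq0$ and $\tau(0,x,y)=-12a\,xy^2$, which is not in $(W_x,W_y)=(x^2,y^3)$.

\subsubsection*{$\boldsymbol{\mathrm{A}_{17}\sim\mathrm{E}_7}$}

The weights of $x,y$ are $6,4$. Take
\[
 W=ex^3+xy^3\,,\qquad p=u^2(w+u^4)\,,\qquad q=u(w^2+au^4w+bu^8)\,,\qquad r=w\,.
\]
Equation \eqref{eq:curve} reads $(w^2+aw+b)^2=e(w+1)^3+(w+1)w^3-\kappa$, that is,
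\[
 e=2a-1\,,\qquad 2ab=3e\,,\qquad a^2+2b=3e\,,\qquad\kappa=e-b^2\,.
\]
For $a\neq0$ the first two equations determine $e$ and $b$, and the third becomes $a^3-6a^2+9a-3=0$. This cubic takes the values $-3$ at $0$ and $\frac18$ at $\frac12$, so we can choose a root with $0<a<\frac12$. Then $e<0$ and $\kappa<0$.

We find $\rho=a\neq0$ and $\tau(0,x,y)=3y^4$. In weight~16 the ideal $(W_x,W_y)$ is spanned by $yW_x=3ex^2y+y^4$, so it does not contain $y^4$.

\subsubsection*{$\boldsymbol{\mathrm{A}_{29}\sim\mathrm{E}_8}$}

Here we interchange the variables, and give $x,y,w$ the weights $6,10,5$. Take
\begin{align*}
 W&=2kx^5+y^3\,, & p&=u(w+u^5)\,,\\
 q&=w^3+ku^5w^2+nu^{10}w+mku^{15}\,, & r&=w^2+eu^{10}\,.
\end{align*}
At $u=1$ we have
\begin{align*}
 q^2&=w^6+2kw^5+(k^2+2n)w^4+2k(m+n)w^3\\
 &\qquad+(n^2+2mk^2)w^2+2kmn\,w+m^2k^2\,,\\
 W(p,r)&=w^6+2kw^5+(10k+3e)w^4+20k\,w^3\\
 &\qquad+(20k+3e^2)w^2+10k\,w+2k+e^3\,.
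\end{align*}
The odd powers of $w$ agree if $m+n=10$ and $mn=5$. So we set $m=5+2\sqrt5$ and $n=5-2\sqrt5$, and note that $9<m<10$ and $0<n<1$. The even powers give
\begin{equation}\label{eq:E8}
 3e=k^2-10k+2n\,,\qquad 3e^2=n^2+2mk^2-20k\,,\qquad\kappa=e^3+2k-m^2k^2\,.
\end{equation}
Define $e$ as a function of $k$ by the first equation. In the second, the left side is smaller than the right side at $k=10$, where $0<e<1$, and larger for $k\to\infty$. Hence there is a real solution $k>10$. For it we have $e>0$ and $3e^2>18k^2-2k^2$, so $e^2>5k^2$ and $e>20$. Thus $e^3>100k^2>m^2k^2$, which shows $\kappa>0$.

The two roots of $w^2+e$ are distinct and different from $-1$. At these roots $1/p=(1-w)/(1+e)$, so \eqref{eq:right} gives
\[
 \rho=\sum_{w^2=-e}\frac{(n-3e+2kw)(1-w)}{2w\,(1+e)}=\frac{2k+3e-n}{1+e}>0\,.
\]
From $w^2=y-eu^{10}$ we get $w_u=0$ and $w_y=1/(2w)$ at $u=0$. There we therefore have $q_u=0$, $q_y=\frac32w$ and $p_u=w$, and \eqref{eq:left} gives
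\[
 \tau(0,x,y)=-2\cdot\tfrac32y\cdot10kx^3=-30k\,x^3y\,.
\]
This is not in $(W_x,W_y)=(x^4,y^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degree}, equivalent potentials have the same central charge $3-6/h$ and hence the same~$h$. Conversely, Proposition~\ref{prop:curve} and Lemma~\ref{lem:criterion}, applied to the four cases above, show that every potential of type D or E with Coxeter number $h$ is equivalent to $\mathrm{A}_{h-1}$. By symmetry and transitivity, any two potentials in \eqref{eq:ADE} with the same $h$ are equivalent.
\end{proof}

\section{Comparison to the known factorisations}\label{sec:comparison}

This section is not needed for the proof. It checks formula \eqref{eq:trace} against the values in \cite[Sect.\,2.3]{CRCR}.

The product $\diml(X)\dimr(X)$ does not change when the variables are rescaled, so we may compute it with $W$ as in Section~\ref{subsec:simple} and $V=\kappa u^h+v^2$. Then \eqref{eq:qdim} and \eqref{eq:right} give $\dimr(X)=\rho$. The residue of the Hessian of $W$ is the Milnor number, and this determines $\diml(X)$ from $\tau(0,x,y)$:
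\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\mathrm{D}_{d+1}&\mathrm{E}_6&\mathrm{E}_7&\mathrm{E}_8\\ \hline
 \diml(X)&2&1&2&2\\
 \dimr(X)&1&a&a&(2k+3e-n)/(1+e)
\end{array}
\]
For type D the product is~2, as in \cite{CRCR}. For $\mathrm{E}_6$ the product found there is $3(1-t)$ with $t^2=\frac13$, which equals our $a$ for $t=-1/\sqrt3$. For $\mathrm{E}_7$ it is $2(30-5t-2t^2)$ with $t^3-21t+37=0$, and $a=30-5t-2t^2$ indeed runs through the roots of $a^3-6a^2+9a-3$. In these three cases the matrices of \cite{CRCR} have, up to signs and permutations of rows and columns, the form $\Phi-v$ with $\Phi$ as in \eqref{eq:Phi} and $N=1$.

The main saving is for $\mathrm{E}_8$. There \cite{CRCR} solve an ansatz with 60 parameters and arrive at a 4-by-4 matrix whose constants obey equations with coefficients of up to twelve digits. The system \eqref{eq:E8} replaces this computation. We do not claim that the two resulting factorisations are isomorphic. Nor have we revisited the explicit decompositions of $X^\dagger\otimes X$ in \cite[Cor.\,1.7]{CRCR}, which depend on the choice of $X$ and are not part of Theorem~\ref{thm:main}.

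\end{document}
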